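\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\pa}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Resolution of Electromagnetic Reverse Time Migration:\\
A Short Proof by Energy Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the resolution theorems of Chen, Chen and Huang for single frequency reverse time migration (RTM) with electromagnetic waves. Summing over the sources turns the imaging functional into an inner product of two outgoing fields on the receiver sphere. The limit of this inner product is read off from the energy balance of one total field. Penetrable, perfectly conducting and impedance obstacles are covered by the same argument. One further step improves the remainder from first to second order in the reciprocal radii of the source and receiver spheres. An explicit example shows that second order is optimal.
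\end{abstract}

\section{Introduction}

In this paper we simplify the resolution analysis of the electromagnetic RTM method of Chen, Chen and Huang \cite{cch}. The obstacle is a bounded Lipschitz domain $D\subset\R^3$ with boundary $\Ga_D$ and outer unit normal $\nu$, and $k>0$ is the wave number. Away from the sources, the total electric field $E$ satisfies one of
\begin{align}
&\curl\curl E-k^2nE=0\ \text{ in }\R^3,\label{pen}\\
&\curl\curl E-k^2E=0\ \text{ in }\R^3\setminus\bar D,
  \qquad \nu\times E=0\ \text{ on }\Ga_D,\label{pec}\\
&\curl\curl E-k^2E=0\ \text{ in }\R^3\setminus\bar D,
  \qquad \nu\times\curl E=\ii k\eta E_T\ \text{ on }\Ga_D.\label{imp}
\end{align}
Here $n$ is bounded, positive and equal to $1$ outside $D$, the impedance $\eta\ge0$ is bounded, and $E_T=(\nu\times E)\times\nu$. A scattered field $F$ obeys the Silver--M\"uller condition
\begin{equation}\label{sm}
\curl F\times\hat x-\ii kF=o(|x|^{-1})
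\quad\text{as }|x|\to\infty,\ \text{ uniformly in }\hat x=x/|x|.
\end{equation}

The main result of \cite{cch} consists of Theorem 3.1 for \eqref{pen} and Theorem 3.2 for \eqref{imp}; the case \eqref{pec} is left there to the reader. It states that, up to a small remainder, the image at a point $z$ is the power that the obstacle scatters and absorbs from a wave focused at $z$. The proof rests on the Helmholtz--Kirchhoff identity for the dyadic Green function, two asymptotic identities of the same type, and a lemma on the Dirichlet-to-Neumann map. The data are represented by integrals over $D$ or $\Ga_D$, and each type of obstacle needs its own computation. The same scheme is used for acoustic waves in \cite{ccha,ch}.

A second approach is known for plane wave incidence and far field data. Liu \cite{liu} obtains the acoustic form of the limiting formula from an identity for the far field operator, quoted from \cite{kg}, where it is proved separately for each type of obstacle. That identity is a version of the generalized optical theorem (cf.\ \cite{lcsw}). Harris and Nguyen \cite{hn} study related electromagnetic functionals by factorizing the far field operator. These two papers do not treat sources and receivers at a finite distance.

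Our proof has two ingredients. The first is a scalar estimate, obtained from the mean value theorem, which serves for both the sources and the receivers. The second is one integration by parts for a total field that is written explicitly as an outgoing wave plus an incoming wave. We need no representation of the data on the obstacle, no dyadic Helmholtz--Kirchhoff identity, no Dirichlet-to-Neumann map and no far field operator. The required case of the optical theorem is proved directly.

Several of the ideas are borrowed. The superposition over the sources occurs in \cite{cch}; here it is carried out first. Uniform far field expansions are standard \cite{ck} and are applied to phaseless RTM in \cite{ch}. Comparing incoming with outgoing flux is the classical argument for the unitarity of the scattering matrix \cite{saxon}. The description of a focal spot as a converging wave plus a diverging wave is familiar from time reversal \cite{cf}.

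Section 2 recalls the imaging functional and fixes the setting. Section 3 contains the proof, followed by the improved remainder. Section 4 works out an example in closed form.

\section{The reverse time migration functional}

Let $\Om\supset D$ be a fixed bounded sampling domain. The sources and receivers lie on the spheres $\Ga_s$ and $\Ga_r$ of radii $R_s$ and $R_r$ about the origin. We suppose that
\[
R_s,\,R_r\ \ge\ R_0\ >\ \sup_{x\in\Om}|x|
\]
for a fixed $R_0$. The hypothesis of \cite{cch} is that these spheres enclose $\Om$ at distances at least $cR_s$ and $cR_r$; it gives $R_0=(1-c)^{-1}\sup_\Om|x|$. Fix an open ball $B\supset\bar\Om$ and a radius $\rho<R_0$ with $\bar B\subset\{|x|<\rho\}$. The constants $C$, and those implied by $O(\cdot)$, may depend on $k$, the obstacle and this fixed geometry. They do not depend on $R_s$, $R_r$ or $z\in\Om$. The dot product is bilinear.

The scalar and dyadic Green functions are
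\[
g(x,y)=\frac{e^{\ii k|x-y|}}{4\pi|x-y|},\qquad
\G(x,y)=(\mathbb I+k^{-2}\nabla_x\nabla_x)\,g(x,y)=\G(y,x).
\]
Fix a unit vector $p\in\R^3$, and let $E^s(\cdot,x_s)$ be the scattered field produced by the dipole $\G(\cdot,x_s)p$. The functional analysed in \cite{cch} is
\begin{equation}\label{I}
\hat I(z)=-k^2\Im\int_{\Ga_r}\int_{\Ga_s}
g(z,x_s)\,p\cdot\G(z,x_r)^T\,\overline{E^s(x_r,x_s)}\,ds(x_s)\,ds(x_r),
\qquad z\in\Om.
\end{equation}

We call a scalar or vector function $F$ \emph{outgoing} if it solves $\Delta F+k^2F=0$ in a neighbourhood of $\{|x|\ge\rho\}$ and satisfies $\pa_rF-\ii kF=o(r^{-1})$ uniformly as $r=|x|\to\infty$. We put
\[
\|F\|=\max_{|x|=\rho}\,(|F|+|\nabla F|).
\]
Two textbook facts will be used \cite[sections 2.2 and 6.2]{ck}. A solution of $\curl\curl F=k^2F$ in a neighbourhood of $\{|x|\ge\rho\}$ satisfies \eqref{sm} if and only if it is outgoing. Every outgoing $F$ obeys Green's formula
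\begin{equation}\label{green}
F(x)=\int_{|y|=\rho}\Big(F(y)\,\frac{\pa g(x,y)}{\pa|y|}
-g(x,y)\,\frac{\pa F(y)}{\pa|y|}\Big)ds(y),\qquad |x|>\rho.
\end{equation}

An \emph{incident field} is a solution $u\in C^1(\bar B)^3$ of $\curl\curl u=k^2u$ in $B$. Its \emph{scattered field} $Su$ solves the same equation outside $\bar D$, satisfies \eqref{sm}, and makes $u+Su$ a weak solution in $B$ of \eqref{pen}, \eqref{pec} or \eqref{imp}. It is sought in the usual energy space. This is the Fr\'echet space $H_{\rm loc}(\curl)$, with the additional seminorm $\|\sqrt\eta\,F_T\|_{L^2(\Ga_D)}$ in the case \eqref{imp}.

As in \cite{cch}, the direct problem is taken to be uniquely solvable, which is needed even to state the result; see \cite{ccm,ck,monk} for its theory. Thus $S$ is well defined and linear. We use only the usual continuous dependence on the data:
\begin{equation}\label{S}
\|Su\|\le C\|u\|_{C^1(\bar B)}.
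\end{equation}
This is a consequence of unique solvability. Indeed, let $u_j\to u$, and let $Su_j\to F$ in the energy space. By interior estimates for the Helmholtz equation, $Su_j\to F$ in $C^1_{\rm loc}(\R^3\setminus\bar D)$. The weak equation, the boundary condition and \eqref{green} pass to the limit, so $F=Su$. The closed graph theorem now gives \eqref{S}.

\section{The resolution analysis}

In this section we determine the behaviour of \eqref{I} for large $R_s$ and $R_r$. For outgoing $F$ and $H$, define the far field pattern $F_\infty(\theta)=\lim_{R\to\infty}Re^{-\ii kR}F(R\theta)$, $\theta\in S^2$, and write
\[
(F,H)_R=\int_{|x|=R}F\cdot\bar H\,ds,\qquad
(F,H)_\infty=\int_{S^2}F_\infty\cdot\overline{H_\infty}\,d\theta .
\]
We begin by comparing these two products.

\begin{lem}\label{lem:far}
For outgoing $F$, $H$ and $R\ge R_0$,
\[
|(F,H)_R|\le C\|F\|\,\|H\|,\qquad
|(F,H)_R-(F,H)_\infty|\le CR^{-1}\|F\|\,\|H\|.
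\]
\end{lem}

\begin{proof}
For $t=1/R$, $\theta\in S^2$ and $|y|\le\rho$ we have
\begin{equation}\label{kernel}
Re^{-\ii kR}g(R\theta,y)=\frac1{4\pi|\theta-ty|}
\exp\Big(\ii k\,\frac{t|y|^2-2\theta\cdot y}{1+|\theta-ty|}\Big).
\end{equation}
Since $|\theta-ty|\ge1-\rho/R_0>0$, the right side is smooth in $(t,\theta,y)$ on the compact set where $0\le t\le1/R_0$. By \eqref{green}, the amplitude $a_F(t,\theta)=Re^{-\ii kR}F(R\theta)$ is therefore smooth up to $t=0$, where it equals $F_\infty$, and
\begin{equation}\label{amp}
|a_F|+|\pa_ta_F|\le C\|F\|.
\end{equation}
As $(F,H)_R=\int_{S^2}a_F\cdot\overline{a_H}\,d\theta$, the first bound is immediate. The second follows from the mean value theorem in $t$.
\end{proof}

Fix $z\in\Om$ and let $\Phi=\G(\cdot,z)p$. This field is outgoing, and $\|\Phi\|\le C$. Its imaginary part
\[
\Im\Phi(x)=(\mathbb I+k^{-2}\nabla_x\nabla_x)\frac{\sin k|x-z|}{4\pi|x-z|}\,p
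\]
is smooth in all of $\R^3$ and is an incident field with $\|\Im\Phi\|_{C^1(\bar B)}\le C$. Set
\[
\Psi=S(\Im\Phi),\qquad U=\Psi+\Im\Phi,\qquad
A(z)=\begin{cases}
0&\text{for \eqref{pen} and \eqref{pec}},\\[2pt]
\int_{\Ga_D}\eta\,|U_T|^2\,ds&\text{for \eqref{imp}}.
\end{cases}
\]
This $\Psi=\Psi(\cdot,z)$ is the field that appears in \cite[Theorems 3.1 and 3.2]{cch}. The next lemma is the energy balance for $U$.

\begin{lem}\label{lem:energy}
We have $\Im(\Psi,\Phi)_\infty=(\Psi,\Psi)_\infty+A(z)$.
\end{lem}

\begin{proof}
Multiply the equation for $U$ by $\bar U$ and integrate by parts over $\{|x|<R\}$, with $\bar D$ removed in the cases \eqref{pec} and \eqref{imp}. Near $\bar D$ this is the weak formulation tested with its own solution, and elsewhere $U$ is smooth. With $n=1$ outside $D$, we get
\[
\int\big(|\curl U|^2-k^2n|U|^2\big)dx
=\int_{|x|=R}(\curl U\times\hat x)\cdot\bar U\,ds+\ii kA(z).
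\]
The left side is real, so
\begin{equation}\label{flux}
\Im\int_{|x|=R}(\curl U\times\hat x)\cdot\bar U\,ds=-kA(z).
\end{equation}
Outside $B$ we can write
\[
U=P+\bar Q,\qquad Q=\frac{\Phi}{2\ii},\qquad P=\Psi+Q.
\]
Both $P$ and $Q$ satisfy \eqref{sm}, and they are $O(R^{-1})$ on $|x|=R$ by \eqref{amp}. Hence $\curl U\times\hat x=\ii k(P-\bar Q)+o(R^{-1})$. Up to $o(R^{-2})$, the imaginary part of the integrand in \eqref{flux} is then
\[
k\Re\big[(P-\bar Q)\cdot(\bar P+Q)\big]
=k\big(|P|^2-|Q|^2\big)
=k\big(|\Psi|^2-\Im(\Psi\cdot\bar\Phi)\big).
\]
Letting $R\to\infty$ in \eqref{flux} proves the lemma.
\end{proof}

We can now prove the main theorem, for the three types of obstacle at once.

\begin{thm}[Chen, Chen and Huang]\label{thm:main}
In each of the cases \eqref{pen}--\eqref{imp},
\[
\hat I(z)=k\int_{S^2}|\Psi_\infty(\theta,z)|^2\,d\theta+kA(z)+w(z),
\qquad z\in\Om,
\]
where $\|w\|_{L^\infty(\Om)}\le C(R_s^{-1}+R_r^{-1})$.
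\end{thm}

\begin{proof}
Superpose the dipoles into the single incident field
\[
v(x)=k\int_{\Ga_s}\overline{g(z,x_s)}\,\G(x,x_s)p\,ds(x_s)
=(\mathbb I+k^{-2}\nabla\nabla)K(x)\,p,
\]
where $K(x)=k\,(g(\cdot,x),g(\cdot,z))_{R_s}$. By \eqref{green} and \eqref{S}, the linear map $u\mapsto Su(x_r)$ is bounded, so it commutes with this integral. Conjugating the integrand of \eqref{I}, we obtain the exact formula
\begin{equation}\label{exact}
\hat I(z)=k\Im\,(Sv,\Phi)_{R_r}.
\end{equation}

By \eqref{kernel}, the far field pattern of $\pa_x^\alpha g(\cdot,x)$ is $\pa_x^\alpha e^{-\ii k\theta\cdot x}/(4\pi)$. Therefore
\[
k\,(\pa_x^\alpha g(\cdot,x),g(\cdot,z))_\infty
=\pa_x^\alpha\,\frac{k}{16\pi^2}\int_{S^2}e^{\ii k\theta\cdot(z-x)}\,d\theta
=\pa_x^\alpha\,\frac{\sin k|x-z|}{4\pi|x-z|}.
\]
By Lemma \ref{lem:far}, this differs from $\pa^\alpha K(x)$ by $O(R_s^{-1})$, uniformly for $x\in\bar B$ and $|\alpha|\le3$. Thus $\|v-\Im\Phi\|_{C^1(\bar B)}\le CR_s^{-1}$. Now \eqref{S} gives $\|Sv-\Psi\|\le CR_s^{-1}$ and $\|\Psi\|\le C$, and Lemma \ref{lem:far} on the receiver sphere yields
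\[
(Sv,\Phi)_{R_r}=(\Psi,\Phi)_{R_r}+O(R_s^{-1})
=(\Psi,\Phi)_\infty+O(R_s^{-1}+R_r^{-1}).
\]
The theorem follows from \eqref{exact} and Lemma \ref{lem:energy}.
\end{proof}

This completes the proof of the results of \cite{cch}. One more observation sharpens them.

\begin{thm}\label{thm:second}
The remainder in Theorem \ref{thm:main} satisfies $\|w\|_{L^\infty(\Om)}\le C(R_s^{-2}+R_r^{-2})$.
\end{thm}

\begin{proof}
Both error terms came from the factor $R^{-1}$ in Lemma \ref{lem:far}, so it suffices to replace that factor by $R^{-2}$. With $t=1/R$ we have $\pa_rF=te^{\ii kR}\big((\ii k-t)a_F-t^2\pa_ta_F\big)$ on $|x|=R$. Hence
\[
\int_{|x|=R}\big(\pa_rF\cdot\bar H-F\cdot\pa_r\bar H\big)ds
=2\ii k\,(F,H)_R
-t^2\int_{S^2}\big(\pa_ta_F\cdot\overline{a_H}-a_F\cdot\pa_t\overline{a_H}\big)d\theta .
\]
By Green's second identity the left side does not depend on $R$. Letting $R\to\infty$ shows that it equals $2\ii k(F,H)_\infty$. Then \eqref{amp} gives $|(F,H)_R-(F,H)_\infty|\le CR^{-2}\|F\|\,\|H\|$.
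\end{proof}

For two point sources, the conserved integral in this proof is the one in the scalar Helmholtz--Kirchhoff identity. The gain comes from $(\pa_r-\ii k+r^{-1})F=O(r^{-3})$, the relation behind the first order absorbing boundary condition of \cite{bgt}: the real coefficient $r^{-1}$ cancels in the integral.

\section{An explicit example}

In this section we check the constants and the order of the remainder. Let $D$ be a perfectly conducting ball of radius $b$ about the origin, and take $z=0$. Inside $\Ga_s$, the function $K$ is a smooth radial solution of the Helmholtz equation with $K(0)=k/(4\pi)$. Hence $K=\Im g(\cdot,0)$, and $v=\Im\Phi$ exactly. With $r=|x|$, differentiation gives
\[
\Phi(x)=\tau(r)\big(p-(p\cdot\hat x)\hat x\big)+\sigma(r)(p\cdot\hat x)\hat x,
\]
where
\[
\tau(r)=\frac{e^{\ii kr}}{4\pi r}\Big(1+\frac{\ii}{kr}-\frac1{(kr)^2}\Big),\qquad
\sigma(r)=\frac{e^{\ii kr}}{4\pi r}\Big(\frac2{(kr)^2}-\frac{2\ii}{kr}\Big).
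\]
The boundary condition is met by $\Psi=\gamma\Phi$ with $\gamma=-\Im\tau(b)/\tau(b)$, and $\Im\gamma=|\gamma|^2$. The mean of $(p\cdot\hat x)^2$ over $S^2$ is $1/3$, so \eqref{exact} becomes
\[
\hat I(0)=k|\gamma|^2(\Phi,\Phi)_{R_r}
=\frac{k|\gamma|^2}{6\pi}\Big(1+\frac1{(kR_r)^2}+\frac3{(kR_r)^4}\Big).
\]
The leading term is $k(\Psi,\Psi)_\infty$, in agreement with Theorem \ref{thm:main}. Whenever $\gamma\ne0$, for instance when $kb=\pi$, the remainder has exact order $R_r^{-2}$. Taking $R_s=R_r$ shows that the exponent $2$ in Theorem \ref{thm:second} cannot be increased.

\end{document}
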